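# The exact range of the atomic characterization of matrix-weighted variable Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Yang, Yuan and Zeng proved an atomic characterization of $H^{p(\cdot)}_W$ under sufficient conditions on the matrix weight $W$, the size exponent $q$ and the order $s$ of vanishing moments. We replace these by necessary and sufficient conditions. The moment threshold is given by an averaging index, which can be smaller than the known threshold by an arbitrarily large amount. We also prove that the matrix $\mathscr A_{p(\cdot),\infty}$ condition follows from the atomic characterization. The decomposition itself is strengthened to a sparse one that is constructed without reference to the weight or the exponent.

## 1. Introduction

### 1.1. Setting

Throughout, $p=p(\cdot)$ is globally log-Hölder continuous on $\mathbb R^n$, with $0<p_-\le p_+<\infty$. Put $r=\min\{1,p_-\}$ and $\|\cdot\|=\|\cdot\|_{L^{p(\cdot)}}$. Euclidean and operator norms are written $|\cdot|$, and $v\cdot\xi$ is the Hermitian product. For a constant or variable exponent $a$ and a cube $Q$, let
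$$\langle g\rangle_{a,Q}=\frac{\|\,|g|1_Q\|_{L^a}}{\|1_Q\|_{L^a}},\qquad \operatorname{av}_Qg=\frac1{|Q|}\int_Qg .$$
The dyadic subcubes of $R$ of side $2^{-i}\ell(R)$ form $\mathcal D_i(R)$, and $\mathcal D(R)=\bigcup_i\mathcal D_i(R)$.

A *matrix weight* is a locally integrable, a.e. positive definite $m\times m$ matrix function $W$ with $|W|\in L^{p(\cdot)}_{\rm loc}$. It has positive definite *reducing operators* $A_Q$, which satisfy $|A_QB|\approx\langle WB\rangle_{p,Q}$ for all constant vectors and matrices $B$ [CYYZ, §2.2]. We write $W\in\mathscr A_{p,\infty}$ if
$$\sup_Q\frac1{|Q|}\int_Q\log\langle W(\cdot)W^{-1}(y)\rangle_{p,Q}\,dy<\infty .$$

For an open cube $R$, let $\mathcal B_N(R)$ consist of all $\phi\in C_c^\infty(R)$ with $|\partial^\nu\phi|\le\ell(R)^{-n-|\nu|}$ for $|\nu|\le N$. For $f\in(\mathcal S')^m$ set
$$\mathfrak M_Wf(x)=\sup_{R\ni x}\ \sup_{\phi\in\mathcal B_N(R)}|W(x)f(\phi)|,\qquad \|f\|_{H_N}=\|\mathfrak M_Wf\|.$$
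We use the same notation with a constant, possibly rectangular, matrix in place of $W$.

A dyadic partition of unity shows that the grand maximal function of order $N$ in [CYYZ] lies, up to constants, between ours of orders $N+1$ and $N$. Hence $H_N=H^{p(\cdot)}_W$ for $W\in\mathscr A_{p,\infty}$ and all large $N$.

A *$(q,s)$-block on $Q$* is a function $a\in (L^q)^m$, supported in $Q$, whose moments of order at most $s$ vanish. Its *size* is $\mu=\langle A_Qa\rangle_{q,Q}$. Up to a constant, $a$ is $\mu\|1_Q\|$ times a $(p(\cdot),q,s)_W$-atom of [CYYZ]. For blocks $a_k$ on $Q_k$ with sizes $\mu_k$, put
$$G_\theta=\Big(\sum_k\mu_k^\theta1_{Q_k}\Big)^{1/\theta}.$$

The atomic characterization consists of the following two statements. Each is understood for all sufficiently large $N$.

* **S$(q,s)$.** Every series of $(q,s)$-blocks with $\|G_r\|<\infty$ converges in $H_N$ and $(\mathcal S')^m$, and $\|\sum a_k\|_{H_N}\lesssim\|G_r\|$.
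* **D$(s)$.** Every $f\in H_N$ is the sum in $(\mathcal S')^m$ of $(\infty,s)$-blocks with $\|G_r\|\lesssim\|f\|_{H_N}$.

### 1.2. Known results

The scalar weighted theory is due to García-Cuerva [G] and Strömberg–Torchinsky [ST]. For $H^p(w)$ the usual moment condition is $s\ge\lfloor n(q_w/p-1)\rfloor$, where $q_w$ is the critical Muckenhoupt index. Variable exponents were treated by Nakai–Sawano [NS], Cruz-Uribe–Wang [CW] and, with scalar weights, Ho [H]. Bu, Chen, Yang and Yuan [BCYY] treated matrix $A_p$ weights for constant $p\le1$.

The best matrix result known to us is [CYYZ, Theorem 4.3]. It gives S$(q,s)$ and D$(s)$ when
$$W\in\mathscr A_{p,\infty},\qquad q>\max\Big\{1,\frac{r_Wp_+}{r_W-1}\Big\},\qquad s\ge\Big\lfloor d(W)+n\Big(\frac1r-1\Big)\Big\rfloor. \tag{1}$$
Here $r_W>1$ is an explicit reverse Hölder exponent, and $d(W)$ is the upper dimension $d^{\rm upper}_{p(\cdot),\infty}(W)$. For a different problem, the $\varphi$-transform on Besov spaces, examples in [BFXYY] show that the $A_{p,\infty}$ hypothesis cannot be dropped in general.

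### 1.3. New results

Let $h_i$ be the least constant such that
$$|A_R\operatorname{av}_Ru|\le h_i\langle Wu\rangle_{p,R} \tag{2}$$
for every cube $R$ and every $u:R\to\mathbb C^m$ that is constant on each cube of $\mathcal D_i(R)$. Define the *averaging index*
$$\sigma=\sigma_p(W)=\lim_{i\to\infty}\frac{\log_2h_i}{i}.$$
Lemma 1 shows that, for $W\in\mathscr A_{p,\infty}$, the limit exists and $0\le\sigma\le d(W)+n(1/r-1)$. For $q>p_+$ define the log-Hölder exponent $t=t(\cdot)$ by $1/t=1/p-1/q$.

**Theorem A.** *Let $W$ be any matrix weight, $1\le q<\infty$ and $s_0\in\mathbb Z_+$. Then* S$(q,s)$ *and* D$(s)$ *hold for every $s\ge s_0$ if and only if*
$$q>p_+,\qquad W\in\mathscr A_{t,\infty},\qquad s_0\ge\lfloor\sigma\rfloor .$$
*In particular, they force $W\in\mathscr A_{p,\infty}$.*

Within $\mathscr A_{p,\infty}$ we can decide each pair $(q,s)$ separately, including $q=\infty$.

**Theorem B.** *Let $W\in\mathscr A_{p,\infty}$, $1\le q\le\infty$ and $s\in\mathbb Z_+$.*

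(a) S$(q,s)$ *holds if and only if $q>p_+$, $W\in\mathscr A_{t,\infty}$ and $s+1>\sigma$.*

(b) D$(s)$ *holds. Moreover, one sparse decomposition, depending only on $f,s,N$, satisfies $\|G_\theta\|\le C_\theta\|f\|_{H_N}$ for every $\theta>0$.*

We make no claim that $\mathscr A_{p,\infty}$ is necessary when only $q=\infty$ is used.

**Example 1.** If $W\in\mathscr A_{p(\cdot)}$, Hölder's inequality gives $\sup_ih_i<\infty$. Thus $\sigma=0$, and $s=0$ suffices whatever the value of $d(W)$.

**Example 2.** Let $p>1$ be constant and $W=|x'|^bI$, where $x'=(x_1,\dots,x_k)$ and $b\ge0$. If $c_Q$ is the centre of $Q$, then $A_Q\approx(|c_Q'|+\ell(Q))^bI$. Hence $d(W)=b$. By duality,
$$h_i\approx\Big(\int_{[0,1]^k}(|y|+2^{-i})^{-bp'}dy\Big)^{1/p'},\qquad\text{so}\qquad\sigma=(b-k/p')_+ .$$
Every $q>p$ is admissible. Take $p=2$, $n=2k$ and $b=k$. Both (1) and the usual scalar condition require $s\ge k$. The exact condition is $s\ge\lfloor k/2\rfloor$.

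**Example 3.** On $\mathbb R$, with constant $p$, define $W$ by $|W(x)v|^2=|v_1-xv_2|^2+|v_2|^2$. These are polynomials of degree at most two, so the scalar weights $|Wv|^p$ are uniformly in $A_\infty$. However, $\det W=1$, while $\det A_{(-R,R)}\approx R$ for $R\ge1$. Thus $W\notin\mathscr A_{p,\infty}$, and the characterization in Theorem A fails for every finite $q$ and every $s_0$.

## 2. Tools

Let $M_ag(x)=\sup_{Q\ni x}\langle g\rangle_{a,Q}$ and $M=M_1$. The functional $\|\cdot\|^r$ is subadditive. We use the following standard facts for exponents with bounded, globally log-Hölder reciprocals. Exponents below $1$ are reached by rescaling.

* **(F1)** If $1/a\ge1/b+1/c$, then $\langle gh\rangle_{a,Q}\lesssim\langle g\rangle_{b,Q}\langle h\rangle_{c,Q}$. Also $\|1_Q\|_{L^a}\approx|Q|^{\operatorname{av}_Q(1/a)}$ [DHHR, §§3.2, 4.5].
* **(F2)** If $a$ is bounded and $\inf b/a>1$, then $M_a$ is bounded on $L^b$. Here $b$ may take the value $\infty$ [DHHR, Theorem 7.3.27].
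* **(F3)** For disjoint cubes, $\|\sum_Qg1_Q\|\approx\|\sum_Q\langle g\rangle_{p,Q}1_Q\|$ [DHHR, §7.3].
* **(F4)** For each $\theta>0$ there is $K$ such that, if $c_k\ge0$, $E_k\subset Q_k$ and $|E_k|\ge\delta|Q_k|$, then
$$\Big\|\Big(\sum c_k^\theta1_{Q_k}\Big)^{1/\theta}\Big\|\lesssim\delta^{-K}\Big\|\Big(\sum c_k^\theta1_{E_k}\Big)^{1/\theta}\Big\|.$$
This follows from $1_{Q_k}\le\delta^{-1}M1_{E_k}$ and the vector-valued maximal inequality [CFMP].

For every matrix weight, (F4) gives
$$|A_QA_R^{-1}|\lesssim(|R|/|Q|)^K\qquad(Q\subset R). \tag{3}$$
Also $\langle WA_Q^{-1}\rangle_{r,Q}\lesssim1$ by (F1), so
$$|WA_Q^{-1}|\le C\quad\text{on at least half of }Q. \tag{4}$$

For $W\in\mathscr A_{p,\infty}$ we use the following results on weights; see [YYZ] and [CYYZ, Lemmas 2.20–2.22 and 2.26]. There are $\gamma>1$ and $\alpha>0$ such that:

* **(W1)** $|A_RA_Q^{-1}|\lesssim(\ell(R)/\ell(Q))^d$ for $Q\subset R$ and each $d>d(W)$.
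* **(W2)** $\langle WB\rangle_{\gamma p,Q}\lesssim\langle WB\rangle_{p,Q}$ for all constant $B$.
* **(W3)** $\langle A_QW^{-1}\rangle_{\alpha,Q}\lesssim1$.
* **(W4)** The operator $\mathcal M_Wg(x)=\sup_{Q\ni x}\langle W(x)W^{-1}(\cdot)g\rangle_{\alpha,Q}$ is bounded on $L^{p(\cdot)}$.

By (F3), a function $u$ with values $u_Q$ on the cubes $Q\in\mathcal D_i(R)$ satisfies
$$\langle Wu\rangle_{p,R}\approx\langle u^\sharp\rangle_{p,R},\qquad u^\sharp=\sum_{Q\in\mathcal D_i(R)}|A_Qu_Q|1_Q. \tag{5}$$

**Lemma 1.** *Let $W\in\mathscr A_{p,\infty}$. The limit $\sigma$ exists, and for some constant $C_0$,*
$$0\le\sigma=\inf_{i\ge1}\frac{\log_2(C_0h_i)}i\le d(W)+n(1/r-1).$$

*Proof.* Let $u$ be constant on the cubes of $\mathcal D_{i+j}(R)$. Apply (2) first to its averages on $\mathcal D_i(R)$, and then on each cube of $\mathcal D_i(R)$. By (5) and (F3),
$$|A_R\operatorname{av}_Ru|\lesssim h_ih_j\Big\langle\sum_{P\in\mathcal D_i(R)}\langle Wu\rangle_{p,P}1_P\Big\rangle_{p,R}\approx h_ih_j\langle Wu\rangle_{p,R}.$$
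Thus $h_{i+j}\le C_0h_ih_j$. Constant functions give $h_i\gtrsim1$. For $u$ constant on the cubes of $\mathcal D_i(R)$, (W1) gives
$$|A_R\operatorname{av}_Ru|\lesssim2^{id}\langle u^\sharp\rangle_{1,R}\le2^{id+in(1/r-1)}\langle u^\sharp\rangle_{r,R}.$$
Now use (F1), (5) and Fekete's lemma. ∎

The next lemma is a form of the Grafakos–Kalton inequality [GK]. The same duality argument appears in [CYYZ, §4].

**Lemma 2.** *Let $\beta>1$, $0<\rho\le p_-$, and let $g_k\ge0$ be supported in $Q_k$. Then*
$$\Big\|\Big(\sum g_k^\rho\Big)^{1/\rho}\Big\|\lesssim\Big\|\Big(\sum\langle g_k\rangle_{\beta p,Q_k}^\rho1_{Q_k}\Big)^{1/\rho}\Big\|.$$

*Proof.* Rescale so that $\rho=1\le p_-$. For $h\ge0$, (F1) gives
$$\int g_kh\lesssim\langle g_k\rangle_{\beta p,Q_k}\int_{Q_k}M_{(\beta p)'}h.$$
Sum in $k$, and use duality and (F2). The latter applies because $p_+<\infty$ implies $\inf p'/(\beta p)'>1$. ∎

**Lemma 3.** *Let $0<g\in L^{p(\cdot)}_{\rm loc}$. For a.e. $x_0$, put $p_0=p(x_0)$. Every nonzero bounded compactly supported $b\ge0$ satisfies, for all sufficiently small $\tau$,*
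$$\|g\,b((\cdot-x_0)/\tau)\|\approx g(x_0)\tau^{n/p_0}\|b\|_{L^{p_0}},$$
*with constants depending only on $p$ and $n$. Consequently, for every matrix weight and a.e. $x$,*
$$\limsup_{P\ni x,\ \ell(P)\to0}|A_PW^{-1}(x)|\lesssim1. \tag{6}$$

*Proof.* Take a Lebesgue point $x_0$ of $g^{p(\cdot)}$. Divide the function on the left by the right side and compute its modular. For small $\tau$, log-Hölder continuity gives $\tau^{-np(y)/p_0}\approx\tau^{-n}$ on the support. After this replacement the modular tends to $1$. This proves the first assertion.

Apply it to $g=1$ and to $g=|WB|$, with $B$ in a countable dense set of invertible matrices. We get $\limsup|A_PB|\lesssim|W(x)B|$ for a.e. $x$ and all these $B$. Choosing $B$ close to $W^{-1}(x)$ gives (6). ∎

Finally, let $I_j=(-2^j,2^j)^n$ for $j\ge0$, and put
$$k_j(f)=\sup_{\phi\in\mathcal B_N(I_j)}|f(\phi)|.$$
For such $\phi$ we have $|Wf(\phi)|\le\mathfrak M_Wf$ on $I_0$, so $k_j(f)\lesssim\|f\|_{H_N}$. A partition of unity then gives a continuous embedding $H_N\subset(\mathcal S')^m$. With Fatou's lemma, this shows that $H_N$ is complete.

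## 3. A sparse decomposition without weights

The construction combines a local reproducing formula of Rychkov's type [R], Calderón's telescoping argument [C], and percentiles of grand maximal functions. Such percentiles are used for scalar sparse domination in [CLR, DP]. Choosing a norm adapted to each cube follows the convex body method of [NPTV, CYYZ].

**Proposition 4.** *Let $f\in(\mathcal S')^m$ satisfy $\mathfrak M_If<\infty$ a.e. and $\sum_jk_j(f)<\infty$. There are a family $\mathcal F$ of dyadic cubes, sets $E_Q\subset Q$, and $(\infty,s)$-blocks $a_Q$ on $3Q$, such that*
$$|E_Q|\ge\tfrac12\,3^{-n}|Q|,\qquad\sum_{Q\in\mathcal F}1_{E_Q}\le2,\qquad f=\sum_{Q\in\mathcal F}a_Q\ \text{ on }C_c^\infty.$$
*For every constant matrix $A$ and every $e>0$,*
$$\|Aa_Q\|_{L^\infty}\le C(n,m,N,s,e)\,\langle\mathfrak M_Af\rangle_{e,Q}. \tag{7}$$

*Proof.* We may increase $s$ so that $s\ge n+N$. We may also assume that the vectors $f(\phi)$, $\phi\in C_c^\infty$, span $\mathbb C^m$; otherwise we work in their span. Distances are taken in the maximum norm.

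**Step 1: a norm for each cube.** Fix $Q$ and put $\delta=3^{-n}/(2m)$. For $\xi\in\mathbb C^m$, let $\lambda(\xi)$ be the least $\lambda\ge0$ such that
$$|\{x\in Q:\mathfrak M_{\xi^*}f(x)>\lambda\}|\le\delta|Q|.$$
This function is finite and absolutely homogeneous. Choose test functions whose values under $f$ form a basis, and a cube containing $Q$ and their supports. This shows $\lambda(\xi)\ge c|\xi|$ for some $c=c(f,Q)>0$.

Hence $\Xi=\{\lambda\le1\}$ is bounded and spans $\mathbb C^m$. Choose $\xi_1,\dots,\xi_m\in\Xi$ whose determinant has modulus at least half the supremum over all such choices. Set $|v|_Q=\max_l|v\cdot\xi_l|$. By Cramer's rule, each element of $\Xi$ has coordinates of modulus at most $2$ in this basis. With Chebyshev's inequality this gives
$$|v\cdot\xi|\le2m\lambda(\xi)|v|_Q\le2m\delta^{-1/e}\langle\mathfrak M_{\xi^*}f\rangle_{e,Q}|v|_Q.$$
Apply this to the rows of $A$. We see that (7) will follow from $|a_Q(x)|_Q\lesssim1$ a.e.

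Let $E_Q$ be the set of points in the open cube $\frac13Q$ at which $\mathfrak M_{\xi_l^*}f\le1$ for all $l$. Then $|E_Q|\ge\frac123^{-n}|Q|$, and
$$|f(\phi)|_Q\le1\quad\text{if }\phi\in\mathcal B_N(R)\text{ and }R\cap E_Q\ne\emptyset. \tag{8}$$

**Step 2: a reproducing formula.** Take $\varphi\in C_c^\infty((-1,1)^n)$ with integral $1$ and vanishing moments of orders $1,\dots,s$. Put $\varphi_j=2^{jn}\varphi(2^j\cdot)$ and $\Phi_j=\varphi_j*\varphi_j$. For a standard dyadic cube $P$ of side $2^{-j}$, define
$$f_P=(\varphi_{j+1}-\varphi_j)*\big[1_P\,((\varphi_{j+1}+\varphi_j)*f)\big].$$
This function is supported in $3P$, and its moments vanish up to order $s$. Moreover,
$$\sum_{\ell(P)=2^{-j}}f_P=\Phi_{j+1}*f-\Phi_j*f. \tag{9}$$

Fix $g\in C_c^\infty$. For $j\ge0$ we have locally $|\varphi_j*f|\lesssim2^{j(n+N)}$. The vanishing moments therefore give
$$\sum_{\ell(P)=2^{-j}}|f_P(g)|\le C_{f,g}2^{j(n+N-s-1)}.$$
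For $j<0$, both this sum and $|(\Phi_j*f)(g)|$ are at most $C_gk_{|j|+j_0}(f)$, for some $j_0=j_0(g)$. Thus $f(g)=\sum_Pf_P(g)$, with absolute convergence.

**Step 3: trees.** If the closure of $Q$ contains $0$, put $Q$ in $\mathcal F$ and set $\mathcal T(Q)=\{Q\}$. The open middle thirds of these cubes are disjoint.

Every other dyadic cube lies in a maximal dyadic cube whose closure avoids $0$. Put each such maximal cube $Q$ in $\mathcal F$, and set
$$\mathcal T(Q)=\{P\in\mathcal D(Q):\operatorname{dist}(P,E_Q)\le2\ell(P)\}.$$
This family contains $Q$ and is closed under taking ancestors within $Q$. Add the maximal cubes of $\mathcal D(Q)\setminus\mathcal T(Q)$ to $\mathcal F$, and repeat the construction in each of them. They do not meet $E_Q$.

Consequently $\sum1_{E_Q}\le2$, and the trees partition the dyadic grid. Put $a_Q=\sum_{P\in\mathcal T(Q)}f_P$. By Step 2, $f=\sum a_Q$, and $a_Q$ has the required support and moments.

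**Step 4: size.** By (8), $|f_P(x)|_Q\lesssim1$ for $P\in\mathcal T(Q)$. This settles the one-element trees. For the others, truncate the sum to $\ell(P)\ge2^{-J}$. Fix $x$, let $d=\operatorname{dist}(x,E_Q)$, and consider a dyadic length $\ell\le\ell(Q)$.

* If $\ell<d/4$, no $P\in\mathcal T(Q)$ of side $\ell$ has $x\in3P$.
* If $d\le\ell\le\ell(Q)/16$, every dyadic $P$ of side $\ell$ with $x\in3P$ belongs to $\mathcal T(Q)$. Indeed $\operatorname{dist}(P,E_Q)\le2\ell$, and $E_Q\subset\frac13Q$ then forces $P\subset Q$.
* At most six lengths remain, each contributing boundedly many terms.

By (9), the lengths in the second case telescope to two terms $\Phi_j*f(x)$ with $2^{-j}\ge d/2$. Both have $|\cdot|_Q$-norm $O(1)$ by (8). The truncated sums are thus uniformly bounded in this norm, and so is their distributional limit. ∎

## 4. Sufficiency

### Proof of the "if" part of Theorem B(a)

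Fix $N\ge s+1$. By completeness and dominated convergence, it suffices to treat a finite sum $f=\sum a_k$.

We have $\langle WB\rangle_{t,Q}\le\langle W(\cdot)W^{-1}(y)\rangle_{t,Q}|W(y)B|$. Take the geometric mean over $y\in Q$, and use $W\in\mathscr A_{t,\infty}$, Jensen's inequality and (F1). This gives $\langle WB\rangle_{t,Q}\lesssim|A_QB|$. By (W2) for the exponent $t$, there is $\gamma>1$ such that
$$\langle WB\rangle_{\gamma t,Q}\lesssim|A_QB|. \tag{10}$$

Let $x\in R$ and $\phi\in\mathcal B_N(R)$. Only cubes $Q_k$ meeting $R$ contribute to $f(\phi)$.

**Blocks with $\ell(Q_k)\ge\ell(R)$.** Here $|W(x)a_k(\phi)|\le g_k(x)$, where
$$g_k=|WA_{Q_k}^{-1}|\,M(|A_{Q_k}a_k|)\,1_{3Q_k}.$$
Since $t$ is bounded, there are constants $0<\tilde q<q$ and $\beta>1$ with $1/(\gamma t)+1/\tilde q\le1/(\beta p)$. The maximal theorem, or Kolmogorov's inequality if $q=1$, gives
$$\langle M(|A_{Q_k}a_k|)\rangle_{\tilde q,3Q_k}\lesssim\mu_k.$$
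By (F1), (10) and (W1), $\langle g_k\rangle_{\beta p,3Q_k}\lesssim\mu_k$. Lemma 2 with $\rho=r$, followed by (F4), gives $\|\sum g_k\|\lesssim\|G_r\|$.

**Blocks with $\ell(Q_k)<\ell(R)$.** We sum these before taking the supremum over $R$. Put $R'=3R$. For each such $k$, choose a largest cube $P_k\in\mathcal D(R')$ contained in $Q_k$. Then $\ell(P_k)\approx\ell(Q_k)$. Let $J_i$ be the set of these $k$ with $P_k\in\mathcal D_i(R')$.

For $k\in J_i$, subtract the Taylor polynomial of $\phi$ of degree $s$ and use (3). This gives
$$|A_{P_k}a_k(\phi)|\lesssim2^{-i(n+s+1)}\mu_k.$$
The step function $u_i=2^{in}\sum_{k\in J_i}a_k(\phi)1_{P_k}$ therefore satisfies
$$\operatorname{av}_{R'}u_i=\sum_{k\in J_i}a_k(\phi),\qquad u_i^\sharp\lesssim2^{-i(s+1)}G_r .$$

Let $0<\theta<1$. If $g\ge0$ is constant on the cubes of $\mathcal D_i(R')$, then
$$\max g\le2^{in/(\theta r)}\langle g\rangle_{\theta r,R'}\lesssim2^{in/(\theta r)}\langle g\rangle_{\theta p,R'}.$$
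Hence, with $\eta=n(1-\theta)/(\theta r)$,
$$\langle g\rangle_{p,R'}\le(\max g)^{1-\theta}\langle g\rangle_{\theta p,R'}^\theta\lesssim2^{i\eta}\langle g\rangle_{\theta p,R'}.$$
Choose $\theta$ so that $\sigma+\eta<s+1$. By (2) and (5),
$$\Big|A_{R'}\sum_i\sum_{k\in J_i}a_k(\phi)\Big|\lesssim\sum_ih_i2^{-i(s+1-\eta)}\langle G_r\rangle_{\theta p,R'}\lesssim\inf_{R'}M_{\theta p}G_r.$$

By (4), $|W(x)A_{R'}^{-1}|\lesssim|W(x)W^{-1}(y)|$ for half of the points $y\in R'$. These blocks therefore contribute at most $C\mathcal M_W(M_{\theta p}G_r)(x)$. Altogether,
$$\mathfrak M_Wf\lesssim\sum_kg_k+\mathcal M_W(M_{\theta p}G_r).$$
Now apply (W4) and (F2). ∎

### Proof of Theorem B(b)

Let $N\ge\lfloor\sigma\rfloor+1$ and $f\in H_N$. Then $\mathfrak M_If\le|W^{-1}|\mathfrak M_Wf<\infty$ a.e.

With $\gamma$ from (W2), choose a constant $b<\infty$ such that $1/(\gamma p)+1/b\le1/p$. Let $v=f(\phi)$ with $\phi\in\mathcal B_N(I_j)$. By (F1) and (W2),
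$$|v|\lesssim\|\,|Wv|1_{I_0}\|\lesssim2^{-jn/b}\|\,|Wv|1_{I_j}\|\le2^{-jn/b}\|f\|_{H_N}.$$
Thus $\sum k_j(f)<\infty$. Apply Proposition 4 with moment order $\max\{s,N\}$.

Take $2e<\min\{\alpha,p_-\}$. By (W1), (7) and (W3), the size of $a_Q$ satisfies
$$\mu_Q\lesssim\langle|A_QW^{-1}|\,\mathfrak M_Wf\rangle_{e,Q}\lesssim\inf_QM_{2e}(\mathfrak M_Wf).$$
For every $\theta>0$, (F4), the bounded overlap of the sets $E_Q$, and (F2) give
$$\|G_\theta\|\lesssim\Big\|\Big(\sum_Q\mu_Q^\theta1_{E_Q}\Big)^{1/\theta}\Big\|\lesssim\|M_{2e}(\mathfrak M_Wf)\|\lesssim\|f\|_{H_N}.$$
By S$(\infty,\lfloor\sigma\rfloor)$, just proved, the series converges in $H_N$ and $(\mathcal S')^m$. Its sum is $f$. ∎

## 5. Necessity of the size conditions

From now on, $\psi\in C_c^\infty((0,1)^n)$ is real, satisfies $\int\psi^2=1$, and has as many vanishing moments as required. Its affine copy on $Q$, with the same supremum, is $\psi_Q$.

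**Lemma 5.** *Let $W$ be any matrix weight satisfying* S$(q,s)$, *where $1\le q<\infty$. Then:*

(i) *There is $D>0$ such that, for intersecting cubes with $\ell(Q)\le\ell(R)$,*
$$|A_RA_Q^{-1}|+|A_QA_R^{-1}|\lesssim(\ell(R)/\ell(Q))^D.$$

(ii) *$\langle WB\rangle_{\gamma p,Q}\lesssim|A_QB|$ for $\gamma=1+r/q$.*

(iii) *$q>p_+$, and $\langle WB\rangle_{t,Q}\lesssim|A_QB|$.*

*Proof.* (i) Let $Q\subset R$ and $\ell(R)\le2\ell(Q)$. Testing the block $\psi_Qv$ against $\psi_Q/|Q|$ gives $|Wv|1_R\lesssim\mathfrak M_W(\psi_Qv)$. Hence $|A_Rv|\lesssim|A_Qv|$. Iterate and use (3). For intersecting cubes, compare both with $3R$.

(ii) Let $h\ge0$ be bounded on $Q$. Let $\pi$ be its $L^2(Q)$ projection onto the polynomials of degree at most $s$. Then $|\pi|\lesssim\operatorname{av}_Qh$ on $Q$. Apply S$(q,s)$ to $a=(h-\pi)1_Qv$, noting that $|Wa|\lesssim\mathfrak M_Wa$ at Lebesgue points. We obtain
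$$\langle hWv\rangle_{p,Q}\lesssim|A_Qv|\langle h\rangle_{q,Q}. \tag{11}$$
By monotone convergence this holds for all $h\ge0$. The choice $h=|Wv|^{r/q}$ proves (ii) for vectors. The matrix version follows column by column.

(iii) Fix $v\ne0$, and choose $x_0$ as in Lemma 3 for $g=|Wv|$ and $g=1$. Normalize $|W(x_0)v|=1$. Given $T$, let $Q_j$, $0\le j\le T$, have centre $x_0$ and side $2^j\tau$. For small $\tau$, all $|A_{Q_j}v|$ are comparable to $1$.

The function $\psi_{Q_0}v$ is a block on each $Q_j$, of size $O(2^{-jn/q})$. Apply S$(q,s)$ to the sum of these copies for $1\le j\le T$. Lemma 3 gives
$$T\lesssim\Big(\sum_{j=1}^T2^{jn(1-p_0/q)}\Big)^{1/p_0},$$
uniformly in $T$ and $x_0$. Let $p_0\to p_+$. If $q\le p_+$, we get $T\lesssim T^{1/p_+}$. This is impossible unless $q=p_+=1$.

In that case take $a=(1_{Q_0}-\pi)1_{Q_T}v$, where $\pi$ is the polynomial projection of $1_{Q_0}$ on $Q_T$. Both $|\pi|$ and the size of $a$ are $O(2^{-Tn})$. Testing against a bump on each $Q_j$ gives
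$$|Wv|\sum_{j=1}^T2^{-jn}1_{Q_j\setminus Q_{j-1}}\lesssim\mathfrak M_Wa+2^{-Tn}|Wv|1_{Q_T}.$$
By S$(1,s)$ and Lemma 3,
$$\Big(\sum_{j=1}^T2^{jn(1-p_0)}\Big)^{1/p_0}\lesssim2^{Tn(1/p_0-1)}.$$
Letting $p_0\to1$ yields $T\lesssim1$, a contradiction. Thus $q>p_+$.

Finally, put $g=\min\{|Wv|,k\}1_Q$, and use (11) with $h=(g/\|g\|_{L^t})^{t/q}$. We have $\|h\|_{L^q}=1$ and $\|gh\|=\|g\|_{L^t}$. Therefore
$$\|g\|_{L^t}\lesssim|A_Qv|\,\|1_Q\|\,|Q|^{-1/q}\approx|A_Qv|\,\|1_Q\|_{L^t}.$$
Let $k\to\infty$. ∎

If $W\in\mathscr A_{p,\infty}$, part (iii) with $B=W^{-1}(y)$ gives $W\in\mathscr A_{t,\infty}$. So the first two conditions in Theorem B(a) are necessary. For $q=\infty$ they are automatic.

## 6. Necessity of the moment condition

Let $W\in\mathscr A_{p,\infty}$ satisfy S$(q,s)$, and hence S$(\infty,s)$. Put $\kappa=s+1$. We prove the strict inequality $\sigma<\kappa$.

Fix a cube $R$ and $\xi\ne0$, and set $\omega_P=|A_P^{-1}\xi|^{-1}$. Then
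$$|A_Pv|\ge\omega_P|v\cdot\xi|,$$
with equality for multiples of $A_P^{-2}\xi$. For a scalar $0\le u\in L^1(R)$, write $u_P=\operatorname{av}_Pu$ and
$$Y_j[u]=2^{j\kappa}\sum_{P\in\mathcal D_j(R)}\omega_Pu_P1_P.$$
All constants below are independent of $R$, $\xi$, $u$ and the generations involved.

**Step 1: a maximal estimate.** We claim that
$$\Big\|\max_{j\le i}Y_j[u]\Big\|\lesssim\|Y_i[u]\|. \tag{12}$$

For $Q\in\mathcal D_i(R)$ choose $v_Q$ with $v_Q\cdot\xi=u_Q$ and $|A_Qv_Q|=\omega_Qu_Q$. Let $\zeta_Q\ge0$ be affine copies of one smooth bump, supported in $\frac12Q$, with $\operatorname{av}_Q\zeta_Q=1$. Put
$$U=\sum_Qv_Q\zeta_Q,\qquad Z=\ell(R)^\kappa\sum_{|\nu|=\kappa}\mathfrak M_W(\partial^\nu U).$$
Each $\ell(R)^\kappa v_Q\partial^\nu\zeta_Q$ is an $(\infty,s)$-block of size $O(2^{i\kappa}\omega_Qu_Q)$. Hence $\|Z\|\lesssim\|Y_i[u]\|$.

For $P\in\mathcal D_j(R)$ with $j\le i$, choose $0\le\phi_P\in C\mathcal B_N(3P)$ equal to $|P|^{-1}$ on $P$. The vector $w_P=U(\phi_P)$ satisfies $w_P\cdot\xi\ge u_P$. Thus $|A_Pw_P|\ge\omega_Pu_P$.

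Let $x\in P$ lie outside the closed cubes $\frac12Q$. Then $U$ vanishes near $x$, and Taylor's formula reads
$$U(y)=\sum_{|\nu|=\kappa}\frac\kappa{\nu!}(y-x)^\nu\int_0^1(1-\tau)^{\kappa-1}\partial^\nu U(x+\tau(y-x))\,d\tau .$$
Integrate against $\phi_P(y)$ and substitute $z=x+\tau(y-x)$. For each $\tau$, the function $\partial^\nu U$ is then tested against an element of $C\ell(P)^\kappa\mathcal B_N(x+\tau(3P-x))$. Consequently
$$2^{j\kappa}|W(x)w_P|\lesssim Z(x).$$

These points $x$ fill at least half of $P$. By (W3), $|A_PW^{-1}|\le C$ on at least three quarters of $P$. So $Y_j[u]\lesssim Z$ on at least a quarter of $P$. It follows that $\max_{j\le i}Y_j[u]\lesssim M_{r/2}Z$, and (F2) proves (12).

**Step 2: a gain over many generations.** For positive integers $T,L$, we claim that
$$\|Y_0[u]\|\lesssim\big(T^{-1/p_+}+T2^{-L\kappa}\big)\|Y_{TL}[u]\|. \tag{13}$$

For $1\le k\le T$, let $B_k$ be the union of those $P'\in\mathcal D_{kL}(R)$ for which
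$$2^{kL\kappa}\omega_Pu_{P'}>\Lambda\langle Y_{kL}[u]\rangle_{p,P},$$
where $P\in\mathcal D_{(k-1)L}(R)$ contains $P'$.

We have $\omega_P/\omega_{P'}\le|A_PA_{P'}^{-1}|$. On such a cube $P'$, therefore, either
$$Y_{kL}[u]>\sqrt\Lambda\,\langle Y_{kL}[u]\rangle_{p,P}\qquad\text{or}\qquad|A_PA_{P'}^{-1}|>\sqrt\Lambda.$$
Within $P$, the first alternative occupies measure $O(\Lambda^{-r/2}|P|)$. In the second, (4) gives $|A_PW^{-1}|\gtrsim\sqrt\Lambda$ on half of $P'$. By (W3), it occupies measure $O(\Lambda^{-\alpha/2}|P|)$. We can thus fix $\Lambda$ so that always $|B_k\cap P|\le|P|/2$.

Put $\Omega_0=R$ and $\Omega_k=B_1\cap\dots\cap B_k$. Set $u'=u1_{\Omega_T}$ and $u^{(k)}=u1_{R\setminus B_k}$. Since $u\le u'+\sum_ku^{(k)}$, and $\|Y_0[u]\|$ is a fixed multiple of $\int u$,
$$\|Y_0[u]\|\le\|Y_0[u']\|+\sum_{k=1}^T\|Y_0[u^{(k)}]\|.$$

On each $P\in\mathcal D_{(k-1)L}(R)$, the definition of $B_k$ gives
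$$Y_{(k-1)L}[u^{(k)}]\le\Lambda2^{-L\kappa}\langle Y_{kL}[u]\rangle_{p,P}.$$
Using (12), then (F3), then (12) again, we obtain
$$\|Y_0[u^{(k)}]\|\lesssim2^{-L\kappa}\|Y_{TL}[u]\|.$$

It remains to treat $u'$. Put $Y^*=\max_{j\le TL}Y_j[u]$. For $0\le k<T$, the function $Y_{kL}[u']$ is supported in $\Omega_k$, which is a union of cubes of $\mathcal D_{kL}(R)$. The set $\Omega_k\setminus\Omega_{k+1}$ fills at least half of each of them. By (12) and (F4),
$$\|Y_0[u']\|\lesssim\|Y_{kL}[u']\|\lesssim\|Y^*1_{\Omega_k\setminus\Omega_{k+1}}\|.$$
These $T$ sets are disjoint. On one of them the modular of $Y^*/\|Y^*\|$ is at most $1/T$. For that $k$ the last norm is at most $T^{-1/p_+}\|Y^*\|$. With (12), this proves (13).

**Step 3: conclusion.** Let $v:R\to\mathbb C^m$ be constant on the cubes of $\mathcal D_{TL}(R)$, with nonzero mean. Take $\xi=A_R^2\operatorname{av}_Rv$ and $u=|v\cdot\xi|$. Then
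$$Y_0[u]\ge|A_R\operatorname{av}_Rv|\,1_R,\qquad Y_{TL}[u]\le2^{TL\kappa}v^\sharp.$$
By (13) and (5),
$$h_{TL}\lesssim\big(T^{-1/p_+}+T2^{-L\kappa}\big)2^{TL\kappa}.$$
Choose $T$, and then $L$, so large that $C_0h_{TL}<2^{TL\kappa}$. Lemma 1 gives $\sigma<\kappa$. This completes the proof of Theorem B. ∎

## 7. Necessity of the matrix $\mathscr A_{p,\infty}$ condition

**Proposition 6.** *Suppose that a matrix weight $W$ satisfies* S$(q,s_0)$ *for some $1\le q<\infty$ and some $s_0$, and* D$(s)$ *for arbitrarily large $s$. Then $W\in\mathscr A_{p,\infty}$.*

*Proof.* Take $D$ and $\gamma\le2$ from Lemma 5. Put $\beta=\sqrt\gamma$ and $\rho=\beta r$, so that $r<\rho\le2$. Write
$$\chi_P(x)=(1+|x-c_P|/\ell(P))^{-1}.$$

Assume $W\notin\mathscr A_{p,\infty}$. For each $T$ we will find a cube $Q_0$ and a function of Hardy norm $O(T^{1/\rho}\|1_{Q_0}\|)$, all of whose atomic decompositions have $\|G_r\|\gtrsim T^{1/r}\|1_{Q_0}\|$. Implicit constants are independent of $T$, $Q_0$ and the parameter $\varepsilon\in(0,1)$ below.

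**Step 1: many generations of degeneration.** Define the *stopping children* of a cube $Q$ to be the maximal $P\in\mathcal D(Q)$ with $|A_QA_P^{-1}|>1/\varepsilon$. Maximality and Lemma 5(i) give
$$|A_QA_P^{-1}|\le C/\varepsilon,\qquad\ell(P)\lesssim\varepsilon^{1/D}\ell(Q). \tag{14}$$

Suppose that, for every $Q$, the $T$-th stopping generation covers at most half of $Q$. Then generation $kT$ covers measure at most $2^{-k}|Q|$. For $x\in Q$ outside that generation, every $P\in\mathcal D(Q)$ containing $x$ satisfies $|A_QA_P^{-1}|\le(C/\varepsilon)^{kT}$. By (6), for a.e. such $x$,
$$|A_QW^{-1}(x)|\lesssim(C/\varepsilon)^{kT}.$$
Hence $\sup_Q\operatorname{av}_Q\log^+|A_QW^{-1}|<\infty$, contrary to our assumption.

So for every $T$ and $\varepsilon$ there is a cube $Q_0$ whose $T$-th generation covers more than half of it. Choose finitely many cubes of this generation whose union $\Omega$ has measure greater than $|Q_0|/2$. Let $\mathcal G$ consist of these cubes and their stopping ancestors of generations $1,\dots,T-1$. Then
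$$\sum_{P\in\mathcal G}1_P\le T1_{Q_0}.$$

Let $\widehat P$ be the stopping parent of $P\in\mathcal G$. Since $|A_P^{-1}A_{\widehat P}|>1/\varepsilon$, there is $\xi_P$ with $|A_P^{-1}\xi_P|=1$ and $|A_{\widehat P}^{-1}\xi_P|\le\varepsilon$. Put $w_P=A_P^{-2}\xi_P$. Then, for all $v$,
$$|A_Pw_P|=w_P\cdot\xi_P=1,\qquad|v\cdot\xi_P|\le\min\{|A_Pv|,\ \varepsilon|A_{\widehat P}v|\}. \tag{15}$$

**Step 2: a function with small Hardy norm.** For $i\ge0$ let
$$V_i=\Big(\sum_{P\in\mathcal G}|Ww_P|^\rho1_{2^iP}\Big)^{1/\rho}.$$
Lemma 5 gives $\langle Ww_P\rangle_{\gamma p,2^iP}\lesssim2^{iD}$. Apply Lemma 2 and (F4) with the exponent $\beta p$, noting that $\rho\le\beta p_-$. For some $D_1$ we get
$$\|V_i\|_{L^{\beta p}}\lesssim2^{iD_1}T^{1/\rho}\|1_{Q_0}\|_{L^{\beta p}}.$$
Since $V_i$ is supported in $2^iQ_0$, (F1) and (F4) give, for some $D_2$,
$$\|V_i\|\lesssim2^{iD_2}T^{1/\rho}\|1_{Q_0}\|.$$
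Fix an integer $L>\max\{D,D_2\}$. Since $\chi_P^{L\rho}\lesssim\sum_i2^{-iL\rho}1_{2^iP}$, the function
$$V=\Big(\sum_{P\in\mathcal G}(|Ww_P|\chi_P^L)^\rho\Big)^{1/\rho}$$
satisfies $\|V\|^r\lesssim\sum_i2^{-iLr}\|V_i\|^r$. Therefore $\|V\|\lesssim T^{1/\rho}\|1_{Q_0}\|$.

Let $\psi$ have vanishing moments up to order $L$, and let $N\ge L+1$. For independent random signs $e_P$, put
$$f=\sum_{P\in\mathcal G}e_P\psi_Pw_P.$$
Fix $x\in R$ and $\phi\in\mathcal B_N(R)$, and consider the cubes $P$ meeting $R$.

* If $\ell(P)\ge\ell(R)$, then $\chi_P(x)\approx1$ and $|\int\psi_P\phi-\psi_P(x)\int\phi|\lesssim\ell(R)/\ell(P)$. There are boundedly many such cubes of each size.
* If $\ell(P)<\ell(R)$, the vanishing moments give $|\int\psi_P\phi|\lesssim(\ell(P)/\ell(R))^{n+1}\chi_P(x)^L$. There are $O((\ell(R)/\ell(P))^n)$ such cubes of each size.

Summing the two geometric series yields
$$\mathfrak M_Wf(x)\lesssim\max_{\ell>0}\Big|\sum_{\ell(P)\ge\ell}e_P\psi_P(x)W(x)w_P\Big|+V(x).$$
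Since $\rho\le2$, the inequalities of Lévy and Khintchine give $\mathbb E[\mathfrak M_Wf(x)^{p_+}]\le(CV(x))^{p_+}$. By Jensen's inequality the same holds with $p(x)$ in place of $p_+$. So the expected modular of $\mathfrak M_Wf/(C\|V\|)$ is at most $1$. We can therefore fix signs such that
$$\|f\|_{H_N}\lesssim T^{1/\rho}\|1_{Q_0}\|. \tag{16}$$

**Step 3: functionals detecting each generation.** Define continuous functionals on $(\mathcal S')^m$ by
$$\Lambda_P(g)=|P|^{-1}g(\psi_P)\cdot\xi_P.$$
Then $\Lambda_P(\psi_Pw_P)=1$.

Suppose that $P'\in\mathcal G\setminus\{P\}$ meets $P$. The two cubes are nested, and by (14) their side ratio is $2^{-j}\lesssim\varepsilon^{1/D}$. Use the vanishing moments, (15) and Lemma 5(i). They bound $|\Lambda_P(\psi_{P'}w_{P'})|$ by $C2^{-j(L+1-D)}$ if $P'\supset P$, and by $C2^{-j(n+L+1-D)}$ if $P'\subset P$. In the latter case there are at most $2^{jn}$ cubes for each $j$.

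Thus $\Lambda_P(f)=e_P+O(\varepsilon^{1/D})$. Take $\varepsilon$ so small that $T\varepsilon^r\le1$ and
$$|\Lambda_P(f)|\ge\tfrac12\qquad(P\in\mathcal G).$$

**Step 4: a lower bound for every decomposition.** Let $f=\sum a_k$ in $(\mathcal S')^m$, where $a_k$ is an $(\infty,s)$-block on $Q_k$ of size $\mu_k$, and $s>D$. A point $x\in\Omega$ lies in a stopping chain $P_1\supset\dots\supset P_T$. Since $r\le1$,
$$2^{-r}T\le\sum_k\sum_{j=1}^T|\Lambda_{P_j}(a_k)|^r. \tag{17}$$
Fix $k$. Only those $P_j$ that meet $Q_k$ contribute.

If $\ell(P_j)>\ell(Q_k)$, the moments of $a_k$ and Lemma 5(i) give
$$|\Lambda_{P_j}(a_k)|\lesssim\mu_k(\ell(Q_k)/\ell(P_j))^{s-D}.$$
Also $\ell(Q_k)/\ell(P_j)\lesssim\chi_{Q_k}(x)$. These indices contribute at most $C\mu_k^r\chi_{Q_k}(x)^{r(s-D)}$ to (17).

The remaining indices, with $\ell(P_j)\le\ell(Q_k)$, are consecutive, and their cubes lie in $3Q_k$. For each of them, $|A_{P_j}A_{Q_k}^{-1}|\lesssim g_k(x)$, where
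$$g_k=1_{3Q_k}M_p\big(|WA_{Q_k}^{-1}|1_{3Q_k}\big).$$
For the first of these indices, (15) gives $|\Lambda_{P_j}(a_k)|\lesssim\mu_kg_k(x)$. For each later one, $\widehat P_j=P_{j-1}$ is also among these cubes, so (15) gives
$$|\Lambda_{P_j}(a_k)|\lesssim\varepsilon\mu_kg_k(x).$$
Since $T\varepsilon^r\le1$, (17) becomes
$$T1_\Omega\lesssim\sum_k\mu_k^r\big(\chi_{Q_k}^{r(s-D)}+g_k^r\big). \tag{18}$$

By (F2) and Lemma 5(i)–(ii), $\langle g_k\rangle_{\gamma p,3Q_k}\lesssim1$. Lemma 2 and (F4) then give
$$\Big\|\Big(\sum\mu_k^rg_k^r\Big)^{1/r}\Big\|\lesssim\|G_r\|.$$
For the other term in (18), use $\chi_{Q_k}^{r(s-D)}\lesssim\sum_i2^{-ir(s-D)}1_{2^iQ_k}$ and (F4) with $\theta=r$. This gives the same bound as soon as $s>D+nK$. Finally $\|1_\Omega\|\gtrsim\|1_{Q_0}\|$ by (F4). Hence
$$T^{1/r}\|1_{Q_0}\|\lesssim\|G_r\|. \tag{19}$$

Fix $s>D+nK$, and then $N\ge L+1$, for which D$(s)$ holds. These choices do not depend on $T$. By (16) and (19), $T^{1/r}\lesssim T^{1/\rho}$ for all $T$. This is impossible because $r<\rho$. ∎

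**Proof of Theorem A.** Suppose that S$(q,s)$ and D$(s)$ hold for all $s\ge s_0$. Proposition 6 gives $W\in\mathscr A_{p,\infty}$, and Theorem B(a) gives the three stated conditions. Conversely, $t\ge p$ implies $\mathscr A_{t,\infty}\subset\mathscr A_{p,\infty}$ by (F1). Theorem B then gives S$(q,s)$ and D$(s)$ for every $s\ge s_0$. ∎
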